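\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bp{{\mathbb P}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bk{{\Bbbk}}
\newcommand\sco{{\mathcal O}}
\DeclareMathOperator\Orb{Orb}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Fl{Fl}

\title[Interpolation of varieties of minimal degree of prescribed type]{Interpolation of Varieties of Minimal Degree\\ of Prescribed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

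\begin{document}

\begin{abstract}
Landesman proved that the Hilbert scheme components of smooth varieties of minimal degree satisfy interpolation. We solve the interpolation problem for each individual projective equivalence class of varieties of minimal degree, smooth or singular, in every characteristic. A member of the class meets a general collection of linear spaces exactly when the parameter count permits it, both for the variety and for an explicit finite list of cones containing the variety.
\end{abstract}

\maketitle

\section{Introduction}

Given a variety $X\subset\bp^n$ and some general linear spaces, can $X$ be moved by a projective transformation so as to meet all of them? For instance, a rational normal curve can be moved through $n+3$ general points, and no more. We answer this question for all varieties of minimal degree.

A nondegenerate variety has {\bf minimal degree} if its degree exceeds its codimension by one. By \cite{EH}, such a variety $X\subsetneq\bp^n$ is a quadric, a Veronese cone (a cone, with possibly empty vertex, over the Veronese surface in $\bp^5$), or a rational normal scroll $S(a_1,\dots,a_k)$. The last is swept out by the spans of corresponding points on linearly independent rational normal curves $C_1,\dots,C_k$ of degrees $0\le a_1\le\dots\le a_k$. It has dimension $k$ and degree $d=\sum a_i\geq2$, and it spans $\bp^n$ with $n=d+k-1$. It is smooth if $a_1\ge1$, and is called balanced if $a_k-a_1\le1$.

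Let $U$ be an integral locally closed subscheme of the Hilbert scheme whose members are varieties of codimension $c\ge1$ in $\bp^n$. Write $y_+=\max(y,0)$. A member of $U$ can meet general linear spaces $\Lambda_1,\dots,\Lambda_m$ only if
\begin{equation}\label{eq:count}
\sum_{j=1}^m(c-\dim\Lambda_j)_+\le\dim U.
\end{equation}
The family $U$ {\bf satisfies strong interpolation} if \eqref{eq:count} is always sufficient. It {\bf satisfies interpolation} if \eqref{eq:count} is sufficient in the case of $q$ points and one space of dimension $c-r$, where $\dim U=qc+r$ and $0\le r<c$. By properness, one can replace general linear spaces by arbitrary ones on passing to the closure of $U$. This gives the form of these notions used in \cite{Lan,LP}.

Landesman \cite[Theorem 1.1]{Lan} proved that the component of the Hilbert scheme containing a smooth variety of minimal degree satisfies interpolation. He deduced strong interpolation in characteristic $0$ and left it open in positive characteristic. The general member of a component of scrolls is smooth and balanced, so his theorem does not say when a scroll of any other type can be found. Later work has treated Brill--Noether curves \cite{LV}, rational scrolls with prescribed rulings \cite{Ran}, and some Veronese varieties \cite{Sha,DP}.

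We take $U$ to be $\Orb(X)$, the family of projective transforms of a single variety $X$. Then \eqref{eq:count} is no longer always sufficient, for the following reason. Let $X=S(a_1,\dots,a_k)$ and $1\le b\le a_k$, and let $X_b$ be the join of $X$ with the linear span of the curves $C_i$ of degree less than $b$. Thus $X_1=X$, and $X_b$ is the scroll in $\bp^n$ whose type is obtained by replacing each $a_i<b$ with $a_i+1$ zeros. Since $X\subset X_b$, the count \eqref{eq:count} must hold for $\Orb(X_b)$ too. We call the $X_b$ the {\bf associated cones} of $X$. If $X$ is a variety of minimal degree other than a scroll, its only associated cone is, by convention, $X$ itself.

Our main result is that there is no other obstruction. The ground field is algebraically closed, of any characteristic.

\begin{theorem}\label{theorem:main}
Let $X\subsetneq\bp^n$ be any variety of minimal degree, and let $\Lambda_1,\dots,\Lambda_m$ be general linear spaces of any dimensions. Some projective transform of $X$ meets all the $\Lambda_j$ if and only if
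\[
\sum_{j=1}^m(\codim X'-\dim\Lambda_j)_+\le\dim\Orb(X')
\]
for every associated cone $X'$ of $X$. In particular, the largest number of general points on a transform of $X$ is
$\min_{X'}\lfloor\dim\Orb(X')/\codim X'\rfloor$.
\end{theorem}

The criterion is explicit, because a scroll has codimension $d-1$ and
\begin{equation}\label{eq:orbit}
\dim\Orb(S(a_1,\dots,a_k))=d(n+1)-3+\sum_{i,j=1}^k\min(a_i,a_j+1).
\end{equation}
It tells us exactly which classes satisfy interpolation.

\begin{corollary}\label{corollary:classification}
Let $X\subsetneq\bp^n$ be a variety of minimal degree. Interpolation and strong interpolation are equivalent for $\Orb(X)$.
\begin{enumerate}
\item They hold if $X$ is not a scroll, and they hold if $\dim X\le3$.
\item Suppose $X=S(a_1,\dots,a_k)$, where $k_0$ of the $a_i$ are zero and the least positive one is $b$. They hold if and only if a transform of $X$ passes through $n+k-k_0+\lceil k_0/b\rceil$ general points.
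\item For a smooth scroll, they hold if and only if
\[
\sum_{i=1}^k\Big(\sum_{j=1}^k(a_i-a_j-1)_+-a_i\Big)_+\le d+2k-4.
\]
\end{enumerate}
\end{corollary}

\begin{example}
The smooth fourfold $X=S(1,1,1,14)\subset\bp^{20}$ has codimension $16$, and $\dim\Orb(X)=386\ge24\cdot16$. Its associated cone $S(0^6,14)$ has codimension $13$ and only $311<24\cdot13$ parameters. So $X$ can be moved through $23$ general points, but not through the expected $24$. More generally, for $a\ge2$ and $k\geq 4$, the transforms of $S(1^{k-1},a)$ satisfy interpolation exactly when $(k-3)a\le5k-7$.
\end{example}

The left side of the inequality in Corollary \ref{corollary:classification}(3) vanishes for balanced scrolls. We thus recover Landesman's theorem by a different method, and answer the question at the end of \cite{Lan}.

\begin{corollary}\label{corollary:strong}
In every characteristic, the component of the Hilbert scheme containing a smooth variety of minimal degree satisfies strong interpolation. This includes the Veronese surface in characteristic $2$.
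\end{corollary}

\begin{remark}
Here are the earlier cases of Theorem \ref{theorem:main} known to us. For smooth quadrics, smooth balanced scrolls and the Veronese surface, it is proved in \cite{Lan} in characteristic $0$, and in all characteristics when at most one $\Lambda_j$ is not a point. That paper builds on Coble \cite{Cob} for the Veronese surface, and was preceded by results on points lying on scrolls in \cite{CRV,EP}. Coskun \cite{Cos} posed the enumerative problem for surface scrolls of each type and computed many characteristic numbers, chiefly for balanced ones. Passing cones over rational normal curves through points is Gale dual to interpolation for rational curves, which goes back to \cite{Sac}.

The proofs in \cite{Cos,Lan} degenerate the scroll. We study instead the conormal vectors to the variety of $m$-tuples of points lying on a scroll of the given type. Such a vector defines a nilpotent Higgs field on $\bp^1$, much as in Laumon's description of the global nilpotent cone \cite{Lau}. It follows that the rulings through the $m$ points solve the scattering equations of particle physics \cite{CHY}. A finiteness criterion for these equations (see \cite{DG}), together with the symmetry among the points, then shows that moving the rulings contributes as many parameters as possible. To pass from points to linear spaces we use the theorem of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang on multidegrees \cite{CCLMZ}; Corollary \ref{corollary:strong} alone follows quickly from that theorem and \cite{Lan}. Our passage to positive characteristic is the usual argument for the invariance of Gromov--Witten numbers; compare \cite{Pom}.
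\end{remark}

\subsection{Notation and conventions}
The ground field is denoted $\bk$, and varieties are integral. We put $V=\bk^{n+1}$, so that $\bp^n$ is the space of lines in $V$. Elements of $V$ are columns and elements of $V^*$ are rows. We write $R_a\subset\bk[z]$ for the space of polynomials of degree at most $a$, with $R_a=0$ if $a<0$. An exponent in the type of a scroll indicates repetition.

\section{Background on incidence conditions and two lemmas}

In Lemma \ref{lemma:linear} and Proposition \ref{proposition:equivalence} we reduce questions about linear spaces to a dimension computation for points. Lemmas \ref{lemma:packing} and \ref{lemma:scattering} are elementary statements needed for that computation.

Let $U$ be a family of varieties of dimension $k$ and codimension $c$, as in the introduction. The $m$-fold fiber power of the universal family is irreducible of dimension $\dim U+mk$. Let $Y_m\subset(\bp^n)^m$ be the closure of its image, and define
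\[
\gamma_U(m)=mn-\dim Y_m.
\]
We write $\gamma_X$ when $U=\Orb(X)$. The variety $Y_m$ is invariant under permutations, and its projection to any $j$ factors is $Y_j$. A general fiber of $Y_{m+1}\to Y_m$ contains a member of $U$. Therefore
\begin{equation}\label{eq:basic}
\gamma_U(m)\ge(mc-\dim U)_+,\qquad \gamma_U(m)\le\gamma_U(m+1)\le\gamma_U(m)+c.
\end{equation}

\begin{lemma}\label{lemma:linear}
Some member of $U$ meets general linear spaces $\Lambda_1,\dots,\Lambda_m$ of dimensions $\lambda_1,\dots,\lambda_m$ if and only if $\sum_{j\in J}\lambda_j\ge\gamma_U(|J|)$ for all $J\subset\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
If the inequality fails for $J$, then $\prod_{j\in J}\Lambda_j$ misses $Y_{|J|}$. This is the dimension statement of Kleiman's theorem \cite{Kle}, which is valid in all characteristics.

Conversely, suppose that $\sum_{j\in J}(n-\lambda_j)\le\dim Y_{|J|}$ for all $J$. The function $J\mapsto\dim Y_{|J|}$ is the rank function of an integral polymatroid \cite{CCLMZ}, and every integral vector in such a polymatroid lies below an integral base. After shrinking the $\Lambda_j$, we may therefore also assume that $\sum_j(n-\lambda_j)=\dim Y_m$.

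By \cite[Theorem A]{CCLMZ}, for an irreducible subvariety $Y$ of a product of projective spaces over any field, the multidegree of type $(n_j)$, where $\sum n_j=\dim Y$, is positive exactly when each $\sum_{j\in J}n_j$ is at most the dimension of the corresponding projection of $Y$. Hence $\prod\Lambda_j$ meets $Y_m$. By Kleiman's theorem it misses any given proper closed subset of $Y_m$, so it contains a tuple lying on a member of $U$.
\end{proof}

\begin{proposition}\label{proposition:equivalence}
In any characteristic, the following are equivalent:
\begin{enumerate}
\item $U$ satisfies interpolation;
\item $\gamma_U(m)=(mc-\dim U)_+$ for all $m$;
\item $U$ satisfies strong interpolation.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:linear}, (1) gives $\gamma_U(q)=0$ and $\gamma_U(q+1)\le c-r=(q+1)c-\dim U$. Then \eqref{eq:basic} forces (2). Lemma \ref{lemma:linear} shows that (2) implies (3), and (1) is a special case of (3).
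\end{proof}

\begin{lemma}\label{lemma:packing}
Let $\ell_1,\dots,\ell_g$ and $\beta_1,\dots,\beta_v$ be sequences of positive integers with the same sum, such that $\max\beta_i\le\min\ell_\alpha$. Let $\epsilon_1,\dots,\epsilon_g$ be the standard basis of $\bk[z]^g$. Then there are $f_1,\dots,f_v\in\bk[z]^g$, with $f_1=\epsilon_1$, such that
\[
\sum_{i=1}^vR_{\beta_i-1}f_i=\bigoplus_{\alpha=1}^gR_{\ell_\alpha-1}\epsilon_\alpha.
\]
\end{lemma}

\begin{proof}
We use induction on $g$. Let $j$ be the least index for which $\beta':=\beta_1+\dots+\beta_j-\ell_1$ is nonnegative, and put $f_i=z^{\beta_1+\dots+\beta_{i-1}}\epsilon_1$ for $i<j$. If $\beta'=0$, define $f_j$ by the same formula and apply induction to the remaining terms, if there are any.

If $\beta'>0$, then $j\ge2$, $g\ge2$ and $\beta'<\beta_j$. Put $f_j=z^{\ell_1-\beta_j}\epsilon_1+\epsilon_2$. The space $\sum_{i\le j}R_{\beta_i-1}f_i$ lies in the right side and projects onto its first summand. It also contains $R_{\beta'-1}\epsilon_2$, since for $\nu<\beta'$ the first component of $z^\nu f_j$ has degree less than $\beta_1+\dots+\beta_{j-1}$. By induction, applied to $(\ell_2,\dots,\ell_g)$ and $(\beta',\beta_{j+1},\dots,\beta_v)$, we can choose $f_{j+1},\dots,f_v$ so that
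\[
R_{\beta'-1}\epsilon_2+\sum_{i>j}R_{\beta_i-1}f_i=\bigoplus_{\alpha\ge2}R_{\ell_\alpha-1}\epsilon_\alpha.
\]
The lemma follows.
\end{proof}

The next fact is familiar from the study of the scattering equations \cite{DG}. We include a proof.

\begin{lemma}\label{lemma:scattering}
Let $(s_{jl})$ be a symmetric $m\times m$ matrix with zero diagonal and zero row sums, and put $s_J=\sum_{j,l\in J,\,j<l}s_{jl}$. Suppose that the equations
\begin{equation}\label{eq:scattering}
\sum_{l\ne j}\frac{s_{jl}}{t_j-t_l}=0\qquad(1\le j\le m)
\end{equation}
have infinitely many solutions in distinct $t_1,\dots,t_m\in\bk$ with $t_1,t_2,t_3$ fixed. Then $s_J=0$ for some $J$ with $2\le|J|\le m-2$.
\end{lemma}

\begin{proof}
The equations are preserved by affine changes of the coordinate. Because the row sums vanish, they are also preserved by $t\mapsto1/t$, and hence by all M\"obius transformations.

Take an irreducible curve of solutions, and regard the $t_j$ as maps from its smooth projective model to $\bp^1$. One of them is nonconstant, so it takes the value $t_1$ at some point $o$. After a constant M\"obius transformation, we may assume that $t_1=0$ and that all $t_j(o)$ are finite. The set $J=\{j:t_j(o)=0\}$ has at least two elements and contains neither $2$ nor $3$. Multiplying the $j$th equation by $t_j$ and summing over $j\in J$ gives
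\[
s_J+\sum_{j\in J,\ l\notin J}\frac{s_{jl}\,t_j}{t_j-t_l}=0.
\]
Evaluating at $o$, we get $s_J=0$.
\end{proof}

\section{Interpolation of varieties of prescribed type}

Most of this section is devoted to computing $\gamma_X$ for a scroll $X$. We do so in characteristic $0$ in two steps, first with the rulings through the points held fixed (Proposition \ref{proposition:fixed}) and then with the rulings moving (Proposition \ref{proposition:moving}). Proposition \ref{proposition:characteristic} carries the answer to all characteristics. Quadrics and Veronese cones are treated in Subsection \ref{subsection:veronese}, and the pieces are put together in Subsection \ref{subsection:conclusion}.

\subsection{The set-up for scrolls}

Fix $X=S(a_1,\dots,a_k)\subset\bp^n$ of degree $d\ge2$, and define
\[
\delta_i(m)=a_i(m-n-1)-\sum_{j=1}^k\min(a_i,a_j+1).
\]
Since $X$ is nondegenerate, $\gamma_X(m)=0$ for $m\le n+1$. So we assume through Subsection \ref{subsection:characteristic} that $m=n+1+h$ with $h\ge1$. In particular $m\geq4$.

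Let $\mathcal M$ be the vector space of $(n+1)\times k$ matrices $M(z)$ whose $i$th column has the form $\sum_{\nu=0}^{a_i}v_{i\nu}z^\nu$ with $v_{i\nu}\in V$. On a dense open subset of $\mathcal M$, the $n+1$ vectors $v_{i\nu}$ are a basis of $V$. For such $M$, the column spaces of the matrices $M(t)$ are the rulings of a transform of $X$, and every transform arises in this way. For a tuple $t=(t_1,\dots,t_m)$ of distinct elements of $\bk$, define
\[
F_t\colon\mathcal M\times(\bk^k)^m\to V^m,\qquad(M,e_1,\dots,e_m)\mapsto(M(t_1)e_1,\dots,M(t_m)e_m).
\]
The closure $\widehat Y\subset V^m$ of the union of the images of the $F_t$ is the affine multicone over $Y_m$. It is irreducible of codimension $\gamma_X(m)$.

Write $e_{ji}$ for the $i$th coordinate of $e_j$. Differentiating with respect to the $e_j$ and to $M$, we see that $p=(p_1,\dots,p_m)\in(V^*)^m$ annihilates the image of $dF_t$ at $(M,e)$ if and only if
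\begin{align}
p_jM(t_j)&=0&&\text{for }1\le j\le m,\label{eq:conormal-a}\\
\sum_{j=1}^mt_j^\nu e_{ji}\,p_j&=0&&\text{for }1\le i\le k,\ 0\le\nu\le a_i.\label{eq:conormal-b}
\end{align}

In the next two subsections, $\bk$ has characteristic $0$. Let $\zeta$ be a primitive $m$th root of unity, and let $T$ be the $(m-3)$-dimensional variety of tuples $t$ with distinct entries and $(t_1,t_2,t_3)=(\zeta,\zeta^2,\zeta^3)$. Every automorphism of $\bp^1$ is induced by a projective automorphism of $X$. Hence the union of the images of the $F_t$ with $t\in T$ is already dense in $\widehat Y$.

\subsection{Points on fixed rulings}

\begin{proposition}\label{proposition:fixed}
For general $t\in T$, the image of $F_t$ has codimension $\sum_i\delta_i(m)_+$ in $V^m$.
\end{proposition}

To prove this, identify $A=\bk^m$ with $\bk[z]/\prod_j(z-t_j)$ by evaluation, and give it the standard bilinear form. Put
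\[
w_i=(e_{1i},\dots,e_{mi})\in A,\qquad W=\sum_{i=1}^kR_{a_i}w_i,\qquad W_b=\{w\in A:R_bw\subset W\}.
\]
The image of the multiplication map $\mu_b\colon R_b\otimes W^\perp\to A$ is $W_b^\perp$. So if $\dim W=n+1$, then
\begin{equation}\label{eq:kernel}
\dim\ker\mu_b=bh-(n+1)+\dim W_b.
\end{equation}

\begin{lemma}\label{lemma:colon}
Fix $b\ge0$. For general $(t,e)$ we have $\dim W=n+1$ and
\[
\dim W_b=\max\Big(n+1-bh,\ \sum_j(a_j+1-b)_+\Big).
\]
\end{lemma}

\begin{proof}
The condition $\dim W=n+1$ is open, and it says that the sum defining $W$ is direct. Where it holds, $\dim W_b$ is upper semicontinuous. It is also at least the stated maximum, by \eqref{eq:kernel} and the inclusion $\bigoplus_jR_{a_j-b}w_j\subset W_b$. So we need only one example with $\dim W=n+1$ in which $\dim W_b$ equals one of the two numbers.

Take $t_j=\zeta^j$, so that $A=\bk[z]/(z^m-1)$. Call a set of cyclically consecutive monomials a run. Suppose $W$ is spanned by disjoint runs of lengths $\ell_\alpha$, each followed by a monomial outside $W$. Then $W_b=\bigcap_{\nu=0}^bz^{-\nu}W$ has dimension $\sum_\alpha(\ell_\alpha-b)_+$. If $h\ge k$, there is room for $k$ such runs of lengths $a_i+1$, and we are done.

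Suppose $h<k$. List the numbers $a_i+1$ in decreasing order as $\beta_1\ge\dots\ge\beta_k$. Let $r\in\{0,\dots,h-1\}$ be least such that
\[
\beta_{r+1}\le\theta:=\frac{\beta_{r+1}+\dots+\beta_k}{h-r};
\]
the inequality does hold for $r=h-1$. If $r\ge1$, minimality gives $\beta_r>\theta$. Set $\ell_\alpha=\beta_\alpha$ for $\alpha\le r$, and choose $\ell_{r+1},\dots,\ell_h\in\{\lfloor\theta\rfloor,\lceil\theta\rceil\}$ with sum $(h-r)\theta$. As $\sum\ell_\alpha+h=m$, we may let $W$ be spanned by $h$ runs of these lengths, each followed by one unused monomial.

This space has the required form $\sum R_{a_i}w_i$. Indeed, the first $r$ runs account for $\beta_1,\dots,\beta_r$. Since $\beta_j\le\lfloor\theta\rfloor$ for $j>r$, Lemma \ref{lemma:packing} applies to the remaining ones, with the $\epsilon_\alpha$ sent to the first monomials of the runs. If $b\le\theta$, then all $\ell_\alpha\ge b$ and $\dim W_b=n+1-bh$. If $b>\theta$, then only the first $r$ runs contribute and $\dim W_b=\sum_j(\beta_j-b)_+$.
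\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:fixed}]
By generic smoothness, the codimension equals the dimension of the space of solutions $p$ of \eqref{eq:conormal-a} and \eqref{eq:conormal-b} at a general $(M,e)$. Since the $v_{i\nu}$ are a basis, giving $p$ amounts to giving the elements
\[
u_{i\nu}=(p_1v_{i\nu},\dots,p_mv_{i\nu})\in A.
\]
Condition \eqref{eq:conormal-b} says that all $u_{i\nu}$ lie in $W^\perp$. Condition \eqref{eq:conormal-a} says that $\sum_\nu z^\nu u_{i\nu}=0$ for each $i$. The space of solutions is therefore $\bigoplus_i\ker\mu_{a_i}$. By \eqref{eq:kernel}, Lemma \ref{lemma:colon} and the equality $n+1=\sum_j(a_j+1)$,
\[
\dim\ker\mu_{a_i}=\Big(a_ih-\sum_j\min(a_i,a_j+1)\Big)_+=\delta_i(m)_+.\qedhere
\]
\end{proof}

\subsection{Moving the rulings}

We now show that none of the $m-3$ parameters in $T$ is wasted, unless $\widehat Y$ fills $V^m$. This is the main step.

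\begin{proposition}\label{proposition:moving}
If $\widehat Y\ne V^m$, then a general $x\in\widehat Y$ lies in the image of $F_t$ for only finitely many $t\in T$.
\end{proposition}

The proof rests on the following lemma. Its point is that the numbers $s_{jl}$ depend only on $x$ and $p$, and not on the scroll.

\begin{lemma}\label{lemma:higgs}
Suppose that $x=F_t(M,e)$ and that $p$ satisfies \eqref{eq:conormal-a} and \eqref{eq:conormal-b}. Then the symmetric matrix $s_{jl}=(p_jx_l)(p_lx_j)$ has zero diagonal and zero row sums, and $t$ solves \eqref{eq:scattering}.
\end{lemma}

\begin{proof}
Consider the $k\times(n+1)$ matrix
\[
\Psi(z)=\sum_{j=1}^m\frac{e_jp_j}{z-t_j}.
\]
By \eqref{eq:conormal-b}, its $i$th row vanishes to order at least $a_i+2$ at $z=\infty$. By \eqref{eq:conormal-a}, the $k\times k$ matrix $\Psi M$ has no finite poles. Its $(i,i')$ entry is thus a polynomial of degree at most $a_{i'}-a_i-2$. Hence $\Psi M$ is strictly upper triangular.

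In the other order, $M\Psi$ vanishes to order at least $2$ at infinity. Its only poles are at the $t_j$, and they are at most simple, with residues $x_jp_j$. Therefore
\[
M\Psi=\sum_{j=1}^m\frac{x_jp_j}{z-t_j}\qquad\text{and}\qquad\sum_{j=1}^mx_jp_j=0.
\]
As $s_{jl}=\tr(x_jp_jx_lp_l)$, the row sums vanish. The diagonal vanishes because $p_jx_j=p_jM(t_j)e_j=0$. Finally,
\[
\sum_{j\ne l}\frac{s_{jl}}{(z-t_j)(z-t_l)}=\tr\big((M\Psi)^2\big)=\tr\big((\Psi M)^2\big)=0,
\]
and taking the residue at $t_j$ gives \eqref{eq:scattering}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:moving}]
Let $\mathcal C\subset V^m\times(V^*)^m$ be the conormal bundle of the smooth locus of $\widehat Y$. It is irreducible, has positive rank, and is invariant under simultaneous permutations of the $x_j$ and the $p_j$. We regard $s_{jl}=(p_jx_l)(p_lx_j)$ as a function on $\mathcal C$. If $(x,p)\in\mathcal C$ and $x=F_t(M,e)$, then $p$ annihilates the image of $dF_t$ at $(M,e)$, because $F_t$ maps into $\widehat Y$. So Lemma \ref{lemma:higgs} applies to every such $t$.

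Suppose the proposition fails. By Lemma \ref{lemma:scattering}, at a general point of $\mathcal C$ some $s_J$ with $2\le|J|\le m-2$ vanishes. By irreducibility, one such $s_J$ vanishes identically. By symmetry, $s_J=0$ on $\mathcal C$ for every $J$ of the same cardinality, say $i$.

The vanishing of the row sums gives
\[
\sum_{l\ge3}(s_{1l}+s_{2l})=-2s_{12},\qquad\sum_{3\le j<l}s_{jl}=s_{12}.
\]
Summing $s_J$ over all $J\supset\{1,2\}$ of cardinality $i$, we obtain
\[
0=\left[\binom{m-2}{i-2}-2\binom{m-3}{i-3}+\binom{m-4}{i-4}\right]s_{12}=\binom{m-4}{i-2}s_{12}.
\]
The last coefficient is nonzero, since $2\le i\le m-2$ and the characteristic is $0$. Thus $(p_1x_2)(p_2x_1)=0$ on $\mathcal C$. By irreducibility one factor vanishes identically, and by symmetry $p_jx_l=0$ for all $j\ne l$. We also have $p_jx_j=0$. For general $x\in\widehat Y$ the vectors $x_l$ span $V$, so $p=0$ at a general point of $\mathcal C$. This contradicts the positivity of the rank.
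\end{proof}

\subsection{Positive characteristic}\label{subsection:characteristic}

\begin{proposition}\label{proposition:characteristic}
For a scroll $X$ of given type, $\gamma_X(m)$ does not depend on the algebraically closed field $\bk$.
\end{proposition}

\begin{proof}
Let $\Fl$ be the scheme over $\bz$ of flags $V_1\subset\dots\subset V_k$ in $(n+1)$-space, with $\dim V_i=i$. Let $\mathcal K$ be the stack of $m$-pointed genus $0$ stable maps $f\colon C\to\Fl$ with $\deg f^*(V_i/V_{i-1})=-a_i$ for all $i$. It is proper over $\bz$ by \cite[Section 2]{AO}. The tangent bundle of $\Fl$ is globally generated, so $H^1(C,f^*T_{\Fl})=0$ at every geometric point of $\mathcal K$. Hence $\mathcal K$ is smooth over the stack of $m$-pointed prestable curves of genus $0$. It follows that $\mathcal K$ is smooth over $\bz$, and that maps with smooth source are dense in every geometric fiber.

Let $\mathcal P\to\mathcal K$ be the fiber product of the $m$ projective bundles of lines in $V_k$ at the marked points. Its image $\mathcal Y\subset(\bp^n_\bz)^m$ is closed, and we give it the reduced structure.

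We claim that each geometric fiber of $\mathcal Y$ is, as a set, the variety $Y_m$ over the corresponding field. If $C=\bp^1$, the filtration of $f^*V_k$ splits, because $H^1(\sco(a_j-a_i))=0$ for $i<j$. So $f^*V_k\cong\bigoplus\sco(-a_i)$, and its inclusion in $V\otimes\sco$ is given by a matrix in $\mathcal M$. Conversely, a general matrix in $\mathcal M$ defines such a map $f$, with $V_i$ spanned by its first $i$ columns. Thus the maps with smooth source yield a dense subset of $Y_m$. Since they are dense in the fiber of $\mathcal K$, the claim follows from properness.

As $\mathcal P$ is flat over $\bz$, every component of $\mathcal Y$ dominates $\operatorname{Spec}\bz$. So $\mathcal Y$ is flat and projective over $\bz$, and all its fibers have the same dimension.
\end{proof}

\subsection{Quadrics and Veronese cones}\label{subsection:veronese}

From now on the characteristic is arbitrary.

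\begin{proposition}\label{proposition:veronese}
If $X$ is an integral quadric or a Veronese cone, then $\Orb(X)$ satisfies interpolation.
\end{proposition}

\begin{proof}
Let $X$ be a quadric and $q=\dim\Orb(X)$. Any $q$ points define $q$ hyperplanes in the projective space of quadrics, and these have a common point on the closure of $\Orb(X)$. For general points it is not on the boundary, which has dimension less than $q$.

Now let $X\subset\bp^n$ be a Veronese cone, so $n\ge5$. It has codimension $3$, and $\dim\Orb(X)=6(n-5)+27=3(2n-1)$. Put $h=n-2\ge3$ and $m=2n-1=2h+3$. We must pass a transform of $X$ through $m$ general points. Their coordinate functions span a general subspace $W$ of codimension $h$ in the product ring $A=\bk^m$. It suffices to find a $3$-dimensional subspace $L\subset A$ such that the span $L^2$ of products of pairs of its elements lies in $W$ and has dimension $6$. Indeed, the six quadratic monomials in a basis of $L$ then extend to a basis of $W$. In the corresponding coordinates on $\bp^n$, the points lie on the standard Veronese cone.

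The condition $L^2\subset W$ is the vanishing of a section of $((\Sym^2L)^*)^{\oplus h}$, a bundle of rank $6h$ on the $6h$-dimensional Grassmannian $G(3,m)$. In terms of the Chern roots $y_i$ of $L^*$, its top Chern class is
\[
\big(8y_1y_2y_3(y_1+y_2)(y_1+y_3)(y_2+y_3)\big)^h=8^h\sigma_{3,2,1}^h.
\]
By the Littlewood--Richardson rule, the degree of $\sigma_{3,2,1}^h$ is the dimension of the space of $\mathrm{SL}_3(\mathbb C)$-invariant $h$-linear forms on $\mathfrak{sl}_3(\mathbb C)$. This is positive, as $\tr(B_1\cdots B_h)$ is a nonzero such form. So the section has a zero.

It remains to show that, for general $W$, no zero $L$ has $\rho:=\dim L^2\le5$. The inclusion $L^2\subset W$ imposes $\rho h$ conditions on $W$. So we may disregard any family of such $L$ of dimension less than $\rho h$. A basis of $L$ gives $m$ vectors $v_j$ spanning $\bk^3$, and the $9$-dimensional group $\mathrm{GL}_3$ acts freely on such tuples. The nonzero $v_j$ define a set $\Gamma\subset\bp^2$, not contained in a line, which imposes $\rho$ conditions on conics. There are four cases.
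\begin{itemize}
\item If $\rho=5$, then $\Gamma$ lies on a conic. These $L$ depend on at most $5+2m-9=4h+2<5h$ parameters.
\item If $\rho=4$ and the pencil of conics through $\Gamma$ has no fixed line, then $|\Gamma|=4$. There are at most $8+m-9=2h+2<4h$ parameters.
\item If $\rho=4$ and the pencil has a fixed line, then exactly one point of $\Gamma$ is off that line. If only one index $j$ gives this point, then $L$, and hence $L^2$, contains the $j$th coordinate vector. That vector does not lie in a general $W$. Otherwise there are at most $4+2(m-2)+2-9=4h-1$ parameters.
\item If $\rho\le3$, then $|\Gamma|=\rho=3$. There are at most $6+m-9=2h<3h$ parameters.\qedhere
\end{itemize}
\end{proof}

\subsection{Assembling the proof}\label{subsection:conclusion}

\begin{theorem}\label{theorem:scrolls}
Let $X=S(a_1,\dots,a_k)$ have degree at least $2$. In any characteristic and for all $m\ge3$,
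\[
\gamma_X(m)=\Big(\sum_{i=1}^k\delta_i(m)_+-(m-3)\Big)_+.
\]
\end{theorem}

\begin{proof}
Both sides vanish for $3\le m\le n+1$. For larger $m$, we may work in characteristic $0$ by Proposition \ref{proposition:characteristic}. Let $Z\subset T\times V^m$ be the irreducible constructible set of pairs $(t,x)$ with $x$ in the image of $F_t$. It dominates $\widehat Y$, and Proposition \ref{proposition:fixed} gives
\[
\dim Z=\dim V^m-\sum_i\delta_i(m)_++(m-3).
\]
Hence $\gamma_X(m)\ge\sum_i\delta_i(m)_+-(m-3)$. By Proposition \ref{proposition:moving}, equality holds whenever $\gamma_X(m)>0$.
\end{proof}

The dimension formula \eqref{eq:orbit} can be read off from this. A scroll is cut out by quadrics, so for large $m$ it is the only one of its transforms through $m$ of its general points. Then $\gamma_X(m)=m(d-1)-\dim\Orb(X)$. For large $m$, all $\delta_i(m)$ are nonnegative and their sum exceeds $m-3$, so Theorem \ref{theorem:scrolls} yields \eqref{eq:orbit}. Equivalently, for every $m$,
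\begin{equation}\label{eq:expected}
m\codim X-\dim\Orb(X)=\sum_i\delta_i(m)-(m-3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
If $X$ is not a scroll, apply Propositions \ref{proposition:veronese} and \ref{proposition:equivalence}.

Let $X$ be a scroll. Replacing an entry $a_j<b$ by $a_j+1$ zeros does not change $\delta_i(m)$ when $a_i\ge b$. Zero entries have $\delta_i(m)=0$. So \eqref{eq:expected} for $X_b$ reads
\[
m\codim X_b-\dim\Orb(X_b)=\sum_{a_i\ge b}\delta_i(m)-(m-3).
\]
For $a_i>0$, the ratio
\begin{equation}\label{eq:ratio}
\frac{\delta_i(m)}{a_i}=m-n-1-\sum_j\min\Big(1,\frac{a_j+1}{a_i}\Big)
\end{equation}
is a nondecreasing function of $a_i$. Hence $\{i:\delta_i(m)>0\}$ is either empty or of the form $\{i:a_i\ge b\}$ with $1\le b\le a_k$. Theorem \ref{theorem:scrolls} therefore becomes
\[
\gamma_X(m)=\max_{1\le b\le a_k}\big(m\codim X_b-\dim\Orb(X_b)\big)_+.
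\]
This also holds for $m\le2$, where both sides vanish by nondegeneracy and \eqref{eq:basic}. By Lemma \ref{lemma:linear}, a transform of $X$ meets all the $\Lambda_j$ if and only if
\[
\sum_{j\in J}(\codim X_b-\dim\Lambda_j)\le\dim\Orb(X_b)
\]
for all $b$ and all $J$. Maximizing the left side over $J$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:classification}]
The equivalence of the two notions is Proposition \ref{proposition:equivalence}, and varieties other than scrolls are covered by Proposition \ref{proposition:veronese}.

For a scroll, put $m_0=n+k-k_0+\lceil k_0/b\rceil$. By Theorem \ref{theorem:scrolls} and \eqref{eq:expected}, condition (2) of Proposition \ref{proposition:equivalence} fails at $m$ exactly when $\gamma_X(m)>0$ and some $\delta_i(m)$ is negative. By \eqref{eq:ratio} with $a_i=b$, some $\delta_i(m)$ is negative exactly when $m\le m_0$. As $\gamma_X$ is nondecreasing, interpolation is equivalent to $\gamma_X(m_0)=0$. This proves (2).

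For a smooth scroll, $m_0=n+k=d+2k-1$ and $\delta_i(m_0)=\sum_j(a_i-a_j-1)_+-a_i$. So Theorem \ref{theorem:scrolls} gives (3).

Finally, for any scroll, $\delta_i(n+3)\le0$ when $i<k$, and $\delta_k(n+3)\le a_k\le n$. Hence $\gamma_X(n+3)=0$. If $k\le3$ then $m_0\le n+3$, which completes the proof of (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:strong}]
There is nothing to prove for $\bp^n$ itself. Otherwise the component has a dense orbit, consisting of smooth quadrics, of Veronese surfaces, or of smooth balanced scrolls. Corollary \ref{corollary:classification} applies to each of these. For balanced scrolls, the inequality in (3) reads $0\le d+2k-4$.
\end{proof}

\begin{remark}
Theorem \ref{theorem:main} decides existence. It does not count the solutions, nor does it assert that they are reduced in positive characteristic. Reducedness can fail: as noted at the end of \cite{Lan}, the normal bundle of the Veronese surface does not satisfy interpolation in characteristic $2$.
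\end{remark}

\end{document}
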